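\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\hht}{\mathsf{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

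\title{Splitting intervals in the stable Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chau, Daugherty, Grate, Haiman, Mart\'inez Mori, and Pun showed that the generating function of the intervals of the stable Tamari lattice $\ST_n$, counted by height and upper endpoint, is a sum of explicit rational functions indexed by Catalan objects. We give a short proof starting from the definition of the order. Cutting an interval at the leftmost minimum of its lower endpoint leaves two intervals on shorter sequences and two unconstrained nonnegative integers, and height is additive under this cut. The rational formula is the expansion of the resulting quadratic recurrence.

The comparability criterion, the height formula, and the parametrization of $h$-vector fibers, which are the inputs to the original proof, become corollaries of the same cut. We also give short, self-contained proofs of the lattice property, the EL-labeling, and the formula for the M\"obius function.
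\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The height of an interval in a poset is the length of its longest chain. For the $r$-Tamari lattices, Bergeron and Pr\'eville-Ratelle \cite{BPR} conjectured that this statistic accounts for one of the gradings of the higher trivariate diagonal harmonics. Chau, Daugherty, Grate, Haiman, Mart\'inez Mori, and Pun \cite{ST} placed these lattices, for all $r$ at once, inside the \emph{stable Tamari lattice} $\ST_n=(\N^n,\le_T)$. Their paper culminates in a rational formula \cite[Theorem~4.17]{ST} for the generating function of the polynomials
\[
f_\vb(t)=\sum_{\va\le_T\vb}t^{\hht(\va,\vb)},\qquad \vb\in\N^n,
\]
where $\hht(\va,\vb)$ is the height of $[\va,\vb]$.

Their proof, the only earlier one we know, has three separately established inputs. The first describes the elements above $\va$ in a basis that depends on $\va$ \cite[Theorem~2.45]{ST}. The second computes height in this basis, by following a statistic called the $h$-vector across cover relations \cite[Theorem~3.7]{ST}. The third, which is the longest, parametrizes the sequences with a given $h$-vector. It passes through area sequences, a minimality theorem, a system of inequalities, generators for its solutions, and a determinant computation \cite[Section~2.2.1]{ST}. Mathew \cite{Mathew} has since used the first two inputs to prove that $f_\vb(t)$ is unchanged when $\vb$ is reversed.

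We use a recursive decomposition instead, and this method has a long history for finite Tamari lattices. Intervals were decomposed recursively by Chapoton \cite{Cha06}, by Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle \cite{BFPR}, and by Ch\^atel and Pons \cite{CP}. Height was followed through such decompositions in \cite[Section~6.4]{BCPR} and \cite[Section~3.2]{Cha17}, and Pons \cite{Pons} identified it with the number of Tamari inversions. In those works, the number of ways to reassemble two intervals depends on the intervals and is recorded by a catalytic variable. In $\ST_n$ the pieces can be chosen independently. The cut that we make is the one that defines Vuillemin's Cartesian tree of a sequence \cite{Vui}.

\subsection{Overview of results}

In Section~\ref{sec:order}, we define the order and split its intervals. If the minimum $\ell$ of $\va$ first occurs in position $s$, then $\va=(\va'+1,0,\va'')+\ell$, where integers are added entrywise. Proposition~\ref{prop:split} says that the elements above $\va$ are the sequences
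\[
\vb=(\vb'+m+1,\,m,\,\vb'')+\ell
\qquad\text{with}\qquad \va'\le_T\vb',\quad m\in\N,\quad \va''\le_T\vb'',
\]
and that $\hht(\va,\vb)=\hht(\va',\vb')+m+\hht(\va'',\vb'')$.

In Section~\ref{sec:enum}, we sum over these data and obtain the main theorem, in the exact form given in \cite{ST}:
\[
\sum_{\vb\in\N^n}f_\vb(t)\,\vx^\vb
=\sum_{\vh\in\HH_n}\frac{\vx^{\va(\vh)}}{\prod_{I\in\II(\vh)}(1-x_I)\,\prod_{j=1}^n(1-tx_{[h(j),j]})}.
\]
This is Theorem~\ref{thm:main}, and the notation is explained in that section. The whole proof consists of Lemma~\ref{lem:split}, Propositions~\ref{prop:split} and~\ref{prop:rec}, and Lemma~\ref{lem:laminar}, which matches the recurrence with the notation on the right. None of the three inputs described above is used.

Section~\ref{sec:structure} is not needed for the main theorem. There we read off the comparability criterion and the height formula from Proposition~\ref{prop:split} (Theorem~\ref{thm:height}). We then prove the lattice property by writing down the join (Theorem~\ref{thm:lattice}), verify the EL-labeling (Theorem~\ref{thm:EL}), and find the M\"obius function by inverting a product of $n$ factors (Theorem~\ref{thm:mobius}).

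Apart from the formula for the join, the statements of these theorems are due to the authors of \cite{ST}; our contribution is the proofs. No result from the literature is assumed. We do not revisit the remaining material in \cite{ST}, such as the identification of certain lower ideals with $r$- and $\nu$-Tamari lattices and its consequences.

\section{Stable Tamari order}\label{sec:order}

\subsection{Basic definitions}

Write $\N=\{0,1,2,\ldots\}$, $[i,j]=\{q\in\Z:i\le q\le j\}$, and $[n]=[1,n]$. The indicator vector of $S\subseteq[n]$ is $\ve_S$. For a vector $\va$ and an integer $\ell$, the vector $\va+\ell$ is obtained by adding $\ell$ to each of $a_1,\ldots,a_n$. The symbol $a_0$ always means $0$. We allow $n=0$, in which case the only vector is the empty one. All inductions on $n$ start from this trivial case.

\begin{definition}[{\cite{ST}}]\label{def:order}
Let $\va\in\N^n$. For $i,j\in[n]$, write $i\le_\va j$ if $i\le j$ and $a_q>a_j$ for all $q\in[i,j-1]$. Write $\va\le_T\vb$ if the difference $\vd=\vb-\va$ satisfies
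\begin{equation}\label{eq:order}
\vd\in\N^n\qquad\text{and}\qquad d_i\ge d_j\ \text{ whenever }\ i\le_\va j.
\end{equation}
The \emph{$h$-vector} $\vh_\va$ has entries $h_\va(j)=\min\{i:i\le_\va j\}$.
\end{definition}

Condition \eqref{eq:order} makes sense for every $\vb\in\Z^n$, and it forces $\vb\in\N^n$. Note also that $i\le_\va j$ implies $q\le_\va j$ for all $q\in[i,j]$.

The relation $\le_T$ is clearly reflexive and antisymmetric, and we check transitivity as in \cite{ST}. Let $\va\le_T\vb\le_T\vc$. If $i\le_\va j$, then $b_q-b_j\ge a_q-a_j>0$ for all $q\in[i,j-1]$, so $i\le_\vb j$. Hence both $\vb-\va$ and $\vc-\vb$ satisfy \eqref{eq:order}, and so does their sum.

Thus $\ST_n=(\N^n,\le_T)$ is a poset with minimum $\mathbf 0$, in which each element has finitely many elements below it. For $\va\le_T\vb$, the \emph{height} $\hht(\va,\vb)$ is the largest number of steps in a strictly increasing chain from $\va$ to $\vb$.

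\subsection{Splitting at the leftmost minimum}

Fix $s\in[n]$ and $\ell\in\N$. Every vector in $\Z^n$ has a unique expression
\[
\langle\vu,m,\vv\rangle:=(\vu+m+1,\ m,\ \vv)+\ell,
\qquad \vu\in\Z^{s-1},\quad m\in\Z,\quad \vv\in\Z^{n-s}.
\]
We call $\vu$, $m$, and $\vv$ its \emph{components}. The following lemma compares $\le_T$ with the product order on components.

\begin{lemma}\label{lem:split}
Let $\vc=\langle\vu,m,\vv\rangle$ have nonnegative components, and let $\tilde\vc=\langle\tilde\vu,\tilde m,\tilde\vv\rangle\in\Z^n$. If $\vc\le_T\tilde\vc$, then
\begin{equation}\label{eq:product}
\vu\le_T\tilde\vu,\qquad m\le\tilde m,\qquad \vv\le_T\tilde\vv.
\end{equation}
The converse holds if $m=0$ or $\vv=\tilde\vv$.
\end{lemma}

\begin{proof}
Put $\delta=\tilde m-m$, so that $\vd=\tilde\vc-\vc=(\tilde\vu-\vu+\delta,\ \delta,\ \tilde\vv-\vv)$. Since $\vu$ is nonnegative, $i\le_\vc s$ for every $i<s$. The resulting inequalities $d_i\ge d_s$, together with $\vd\in\N^n$, say exactly that $\tilde\vu-\vu$, $\delta$, and $\tilde\vv-\vv$ are nonnegative. On $[1,s-1]$ the relation $\le_\vc$ is $\le_\vu$, and on $[s+1,n]$ it is $\le_\vv$ shifted by $s$. Therefore $\vc\le_T\tilde\vc$ is equivalent to \eqref{eq:product} together with the inequalities $d_i\ge d_j$ for those relations $i\le_\vc j$ in which $i\le s<j$.

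If $m=0$, there are no such relations, because $c_s\le c_j$ for $j>s$. If $\vv=\tilde\vv$, then $d_j=0$ for $j>s$, so these inequalities follow from \eqref{eq:product}.
\end{proof}

For $n\ge1$, each $\va\in\N^n$ equals $\langle\va',0,\va''\rangle$ for exactly one choice of $s\in[n]$, $\ell\in\N$, $\va'\in\N^{s-1}$, and $\va''\in\N^{n-s}$. Namely, $\ell$ is the smallest entry of $\va$, and $s$ is the first position where it occurs. We call this the \emph{splitting} of $\va$.

\begin{proposition}\label{prop:split}
Let $\va=\langle\va',0,\va''\rangle$ be the splitting of $\va\in\N^n$. Write $\vb\in\Z^n$ as $\langle\vb',m,\vb''\rangle$, using the same $s$ and $\ell$. Then $\va\le_T\vb$ if and only if $\va'\le_T\vb'$, $m\ge0$, and $\va''\le_T\vb''$. In that case,
\[
\hht(\va,\vb)=\hht(\va',\vb')+m+\hht(\va'',\vb'').
\]
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lem:split} with $\vc=\va$. In particular, every element above $\va$ has nonnegative components, so the lemma applies to each step of a chain from $\va$ to $\vb$. Each step weakly increases all three components and strictly increases at least one. The chain therefore has at most $\hht(\va',\vb')+m+\hht(\va'',\vb'')$ steps.

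To attain this bound, raise one component at a time, each along a longest chain, in the order
\[
\langle\va',0,\va''\rangle\ \longrightarrow\ \langle\va',0,\vb''\rangle\ \longrightarrow\ \langle\va',m,\vb''\rangle\ \longrightarrow\ \langle\vb',m,\vb''\rangle.
\]
During the first stage the middle component is $0$, and afterwards the last component is constant. By the converse in Lemma~\ref{lem:split}, every step goes up in $\ST_n$.
\end{proof}

The idea of building a longest chain from right to left is taken from \cite[Proposition~3.4]{ST}. The order of the stages matters, as the next example shows.

\begin{example}
For $\va=(0,0)$ we have $s=1$ and $\ell=0$, so $\langle(),m,(v)\rangle=(m,v)$. With $\vb=(2,1)$, the proof gives the longest chain $(0,0),(0,1),(1,1),(2,1)$. Raising $m$ first would fail, since $(2,0)\not\le_T(2,1)$.
\end{example}

\section{Structural properties}\label{sec:structure}

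A reader interested only in the main theorem may go directly to Section~\ref{sec:enum}.

\subsection{Height}

For $\va\in\N^n$, let $M_\va$ be the unitriangular matrix with rows $\ve_{[h_\va(j),j]}$, $j\in[n]$. For $\vb\in\Z^n$, define the row vector $\vm_{\va,\vb}\in\Z^n$ by $\vb-\va=\vm_{\va,\vb}M_\va$.

\begin{theorem}[{\cite[Theorems~2.45 and~3.7]{ST}}]\label{thm:height}
Let $\va\in\N^n$ and $\vb\in\Z^n$. Then $\va\le_T\vb$ if and only if $\vm_{\va,\vb}\in\N^n$. In that case, $\hht(\va,\vb)$ is the sum of the entries of $\vm_{\va,\vb}$.
\end{theorem}

\begin{proof}
Use the notation of Proposition~\ref{prop:split}. Since $s$ is the position of the leftmost minimum of $\va$,
\begin{equation}\label{eq:hsplit}
\vh_\va=(\vh_{\va'},\ 1,\ \vh_{\va''}+s).
\end{equation}
The identity $\vb-\va=(\vb'-\va',0,\vb''-\va'')+m\,\ve_{[1,s]}$ therefore gives $\vm_{\va,\vb}=(\vm_{\va',\vb'},m,\vm_{\va'',\vb''})$. Both claims follow from Proposition~\ref{prop:split} by induction on $n$.
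\end{proof}

Cover relations are the intervals of height $1$. Hence the elements covering $\va$ are the $n$ vectors
\[
U_j\va:=\va+\ve_{[h_\va(j),j]},\qquad j\in[n].
\]
We call $j$ the \emph{index} of this cover. It is the last position in which $\va$ and $U_j\va$ differ.

\subsection{Lattice structure}

In \cite[Theorem~3.30]{ST}, the lattice property is deduced from that of the $r$-Tamari lattices. We construct joins directly.

In this subsection, give every vector an additional entry $0$ in position $n+1$. For $i\in[n]$, let $p_\va(i)$ be the first $j\in[i+1,n]$ with $a_j<a_i$, or $n+1$ if there is none. Then
\begin{equation}\label{eq:parent}
\va\le_T\vb\iff b_i-b_{p_\va(i)}\ge a_i-a_{p_\va(i)}\ \text{ for all } i\in[n];
\end{equation}
compare \cite[Corollary~2.61]{ST}. Indeed, these inequalities are among those in \eqref{eq:order}. They imply the others, because iterating $p_\va$ from $i$ visits every $j$ with $i\le_\va j$ and ends at $n+1$.

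\begin{theorem}\label{thm:lattice}
The poset $\ST_n$ is a lattice. The join $\vc$ of a finite nonempty set $A\subseteq\N^n$ is computed from right to left by
\[
c_{n+1}=0,\qquad c_i=\max_{\va\in A}\bigl(c_{p_\va(i)}+a_i-a_{p_\va(i)}\bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:parent}, $\vc$ is an upper bound of $A$. Let $\vb$ be any upper bound, and put $\vd=\vb-\vc$. We show by downward induction on $i$ that $d_i\ge0$, and that $d_i\ge d_j$ whenever $i\le_\vc j$.

Choose $\va\in A$ attaining the maximum that defines $c_i$, and put $p=p_\va(i)$. Then $c_i-c_p=a_i-a_p\le b_i-b_p$, so $d_i\ge d_p\ge0$. If $i<q<p$, then either $q\le_\va p$ or $p=n+1$. In both cases, $\va\le_T\vc$ gives
\[
c_q-a_q\ge c_p-a_p=c_i-a_i.
\]
Since $a_q\ge a_i$, it follows that $c_q\ge c_i$. Thus a relation $i\le_\vc j$ with $i<j$ forces $p\le j$. Then $p\le_\vc j$, and $d_i\ge d_p\ge d_j$ by induction.

Hence $\vc$ is the join of $A$. The meet of two elements is the join of their common lower bounds, which form a finite set containing $\mathbf 0$.
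\end{proof}

\subsection{EL-shellability}

Let $\D(\va)=\{j\in[n]:a_{h_\va(j)-1}<a_j\}$. The next lemma collects the parts of \cite[Proposition~2.79, Lemmas~2.81 and~2.82]{ST} that we need.

\begin{lemma}\label{lem:raise}
Let $\vc\in\N^n$ and $r\in[n]$.
\begin{enumerate}
\item If $\vc=U_r\va$, then $h_\vc(j)=h_\va(j)$ for $j\le r$, and $\D(\vc)\cap[r-1]=\D(\va)\cap[r-1]$.
\item The equation $\vc=U_r\va$ has a solution $\va\in\N^n$ if and only if $r\in\D(\vc)$. The only solution is then $\va=\vc-\ve_{[h_\vc(r),r]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vc=U_r\va$ and $g=h_\va(r)$. For $j<g$, the first $j$ entries are unchanged, so there is nothing to prove. For $j\in[g,r]$, we have $a_{g-1}\le a_r\le a_j$, and so $i:=h_\va(j)\ge g$. If $i>g$, then the entries in positions $i-1,\ldots,j$ all increase by $1$, which changes neither $h(j)$ nor the membership of $j$ in $\D$. If $i=g$, then the entries in positions $g,\ldots,j$ increase by $1$ and $c_{g-1}=a_{g-1}<c_j$. Hence $h_\vc(j)=g$ and $j\in\D(\vc)$. When $j<r$, we also have $j\in\D(\va)$, since $a_{g-1}\le a_r<a_j$. This proves (1), and the case $j=r$ gives necessity and uniqueness in (2).

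Conversely, let $r\in\D(\vc)$ and $g=h_\vc(r)$. Then $c_g,\ldots,c_{r-1}>c_r>c_{g-1}\ge0$. Thus $\va=\vc-\ve_{[g,r]}$ lies in $\N^n$ and has $h_\va(r)=g$, so $\vc=U_r\va$.
\end{proof}

\begin{corollary}\label{cor:normal}
If $\va\le_T\vb$, then $\vb=U_1^{m_1}\cdots U_n^{m_n}\va$ for exactly one $\vm\in\N^n$.
\end{corollary}

\begin{proof}
The operators act in weakly decreasing order of index. By Lemma~\ref{lem:raise}(1), each application of $U_j$ adds $\ve_{[h_\va(j),j]}$, so the result is $\va+\vm M_\va$. Now apply Theorem~\ref{thm:height}.
\end{proof}

An \emph{EL-labeling} is a labeling of the cover relations such that each interval has exactly one maximal chain with strictly increasing labels, and the label sequence of this chain lexicographically precedes those of the other maximal chains. The following labeling extends one of M\"uhle \cite{Muhle}, and the argument is a shortened form of the one in \cite{ST}.

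\begin{theorem}[{\cite[Theorem~3.38]{ST}}]\label{thm:EL}
Give a cover $\va\lessdot_T\vb$ of index $j$ the label $(-j,b_j)$, and order the labels lexicographically. This is an EL-labeling of $\ST_n$.
\end{theorem}

\begin{proof}
Consecutive covers of equal index have increasing labels. Thus the labels of a saturated chain increase exactly when its indices weakly decrease. By Corollary~\ref{cor:normal}, each interval $[\va,\vb]$ has exactly one such maximal chain. If its first index is $j$, then $\va$ and $\vb$ agree after position $j$. Every other cover of $\va$ in $[\va,\vb]$ therefore has a smaller index and a larger label. Repeating this in $[U_j\va,\vb]$ shows that the chain is lexicographically first.
\end{proof}

\subsection{M\"obius function}

We factor the zeta function and invert the factors. Factorizations arising from unique increasing chains were used for fast M\"obius inversion by Kaski, Kohonen, and Westerb\"ack \cite{KKW}.

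\begin{theorem}[{\cite[Theorem~3.46]{ST}}]\label{thm:mobius}
Let $\va\le_T\vb$. If $(\vb-\va)M_\vb^{-1}=\ve_S$ for some $S\subseteq\D(\vb)$, then $\mu(\va,\vb)=(-1)^{|S|}$. Otherwise, $\mu(\va,\vb)=0$.
\end{theorem}

\begin{proof}
In the incidence algebra of $\ST_n$, let $E_j(\va,\vb)$ be $1$ if $\vb=U_j\va$ and $0$ otherwise. Corollary~\ref{cor:normal} says that
\[
\zeta=\sum_{\vm\in\N^n}E_n^{m_n}\cdots E_1^{m_1}=(1-E_n)^{-1}\cdots(1-E_1)^{-1}.
\]
Hence $\mu=\zeta^{-1}=(1-E_1)\cdots(1-E_n)$. In other words, $\mu(\va,\vb)$ is the sum of $(-1)^{|S|}$ over the sets $S=\{j_1<\cdots<j_k\}$ with $\vb=U_{j_k}\cdots U_{j_1}\va$.

Undo these operators one at a time, starting from $\vb$, by Lemma~\ref{lem:raise}(2). By Lemma~\ref{lem:raise}(1), undoing one of them changes neither $\vh$ nor $\D$ at the remaining, smaller indices. Thus $\vb=U_{j_k}\cdots U_{j_1}\va$ if and only if $S\subseteq\D(\vb)$ and $\va=\vb-\ve_SM_\vb$. Since $M_\vb$ is invertible, at most one $S$ qualifies.
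\end{proof}

\section{Enumeration of principal lower order ideals}\label{sec:enum}

\subsection{A recurrence for interval heights}

Write $\vx^\vb=\prod_ix_i^{b_i}$ and $x_I=\prod_{i\in I}x_i$. In $\Z[t][[x_1,\ldots,x_n]]$, let
\[
G_n(x_1,\ldots,x_n)=\sum_{\vb\in\N^n}f_\vb(t)\,\vx^\vb=\sum_{\va\le_T\vb}t^{\hht(\va,\vb)}\vx^\vb,
\]
where the last sum runs over all intervals of $\ST_n$. In particular, $G_0=1$.

\begin{proposition}\label{prop:rec}
For $n\ge1$,
\begin{equation}\label{eq:rec}
G_n(x_1,\ldots,x_n)=\sum_{s=1}^n\frac{x_{[1,s-1]}}{(1-x_{[1,n]})(1-tx_{[1,s]})}\,
G_{s-1}(x_1,\ldots,x_{s-1})\,G_{n-s}(x_{s+1},\ldots,x_n).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:split}, an interval $[\va,\vb]$ amounts to a choice of $s\in[n]$, two integers $\ell,m\in\N$, an interval $[\va',\vb']$ of $\ST_{s-1}$, and an interval $[\va'',\vb'']$ of $\ST_{n-s}$. Its weight is
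\[
t^{\hht(\va,\vb)}\vx^\vb
=x_{[1,s-1]}\cdot x_{[1,n]}^{\ell}\cdot(tx_{[1,s]})^m
\cdot t^{\hht(\va',\vb')}\,t^{\hht(\va'',\vb'')}\,\vx^{(\vb',0,\vb'')}.
\]
Summing over all choices gives \eqref{eq:rec}.
\end{proof}

\subsection{The multivariate generating function}

Iterating \eqref{eq:rec} already expresses $G_n$ as a sum of products indexed by binary trees with $n$ nodes. It remains to recognize these products as the ones in \cite{ST}.

\begin{definition}[{\cite{ST}}]\label{def:laminar}
Let $\HH_n$ consist of the vectors $\vh=(h(1),\ldots,h(n))$ with $h(j)\in[j]$ such that any two of the intervals $[h(j),j]$ are nested or disjoint. For $\vh\in\HH_n$, let $\va=\va(\vh)$ have entries
\[
a_i=\bigl|\{j\in[n]:h(j)\le i\le j\}\bigr|-1.
\]
Call a pair $(j,\gamma)\in[n]\times\N$ \emph{admissible} if $h(j)=j$ and $a_{j-1}\le\gamma\le a_j$. For such a pair, let $k_j(\gamma)$ be the largest $k\in[j,n]$ with $a_j,\ldots,a_k\ge\gamma$. The family $\II(\vh)$ has one member $[j,k_j(\gamma)]$ for each admissible pair.
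\end{definition}

\begin{lemma}\label{lem:laminar}
For $n\ge1$, the map $(\vh',\vh'')\mapsto\vh=(\vh',1,\vh''+s)$ is a bijection from $\bigsqcup_{s=1}^n\HH_{s-1}\times\HH_{n-s}$ to $\HH_n$. Moreover,
\[
\va(\vh)=\bigl(\va(\vh')+1,\ 0,\ \va(\vh'')\bigr)
\qquad\text{and}\qquad
\II(\vh)=\{[1,n]\}\sqcup\II(\vh')\sqcup\{I+s:I\in\II(\vh'')\}.
\]
\end{lemma}

\begin{proof}
The intervals $[h(j),j]$ of $(\vh',1,\vh''+s)$ are those of $\vh'$, the interval $[1,s]$, and those of $\vh''$ shifted by $s$. Hence this vector lies in $\HH_n$, its last entry equal to $1$ is in position $s$, and $\va=\va(\vh)$ is as stated. Conversely, given $\vh\in\HH_n$, let $s$ be the last position with $h(s)=1$. For $j>s$, neither of $[h(j),j]$ and $[1,s]$ contains the other, so they are disjoint and $h(j)>s$. This proves the bijection.

The admissible pair $(1,0)$ contributes $[1,n]$ to $\II(\vh)$. No other admissible pair has $j=s$, because $h(s)=1$ and $a_s=0$. The other pairs with $j<s$ have $\gamma\ge1$, because $a_1,\ldots,a_{s-1}\ge1$. The map $(j,\gamma)\mapsto(j,\gamma-1)$ matches them with the admissible pairs of $\vh'$, and it preserves their intervals since $a_s=0<\gamma$. Finally, $(j,\gamma)\mapsto(j-s,\gamma)$ matches the pairs having $j>s$ with the admissible pairs of $\vh''$, as $a_s=0$ serves as the zeroth entry of $\va(\vh'')$. Their intervals differ by a shift of $s$.
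\end{proof}

In particular, $|\HH_n|$ satisfies the Catalan recurrence, so $|\HH_n|=\frac1{n+1}\binom{2n}{n}$.

\begin{theorem}[{\cite[Theorem~4.17]{ST}}]\label{thm:main}
For every $n\ge0$,
\[
\sum_{\vb\in\N^n}f_\vb(t)\,\vx^\vb
=\sum_{\vh\in\HH_n}\vx^{\va(\vh)}\prod_{I\in\II(\vh)}\frac1{1-x_I}\ \prod_{j=1}^n\frac1{1-tx_{[h(j),j]}}.
\]
\end{theorem}

\begin{proof}
Let $W_\vh$ be the summand indexed by $\vh$. For $\vh=(\vh',1,\vh''+s)$, Lemma~\ref{lem:laminar} gives
\[
W_\vh(x_1,\ldots,x_n)=\frac{x_{[1,s-1]}}{(1-x_{[1,n]})(1-tx_{[1,s]})}\,
W_{\vh'}(x_1,\ldots,x_{s-1})\,W_{\vh''}(x_{s+1},\ldots,x_n).
\]
Thus both sides of the theorem satisfy \eqref{eq:rec}, and both equal $1$ when $n=0$.
\end{proof}

\begin{example}
We have $G_1=1/\bigl((1-x_1)(1-tx_1)\bigr)$, so \eqref{eq:rec} gives
\[
G_2=\frac{1}{(1-x_1x_2)(1-tx_1)}\cdot\frac1{(1-x_2)(1-tx_2)}
+\frac{x_1}{(1-x_1x_2)(1-tx_1x_2)}\cdot\frac1{(1-x_1)(1-tx_1)}.
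\]
These two terms are $W_{(1,2)}$ and $W_{(1,1)}$, in agreement with \cite[Example~4.19]{ST}.
\end{example}

Although the proof did not require the fibers of the map $\va\mapsto\vh_\va$, the same induction describes them. The result can also be viewed as the known parametrization of the $P$-partitions of a forest (see \cite[Section~9]{HR}), applied to a Cartesian tree.

\begin{corollary}[{\cite[Propositions~2.24, 2.33, and~2.42]{ST}}]
The set of $h$-vectors of elements of $\N^n$ is $\HH_n$. For $\vh\in\HH_n$, the vectors $\ve_I$ with $I\in\II(\vh)$ form a basis of $\Z^n$, and
\[
\{\vb\in\N^n:\vh_\vb=\vh\}=\va(\vh)+\sum_{I\in\II(\vh)}\N\,\ve_I.
\]
\end{corollary}

\begin{proof}
We use induction on $n$. By \eqref{eq:hsplit} and Lemma~\ref{lem:laminar}, every $h$-vector lies in $\HH_n$. For the same reason, the sequences with $h$-vector $\vh=(\vh',1,\vh''+s)$ are exactly the sequences $\vb=(\vb'+1,0,\vb'')+\ell$ with $\ell\in\N$, where $\vb'$ and $\vb''$ are nonnegative and have $h$-vectors $\vh'$ and $\vh''$. For these,
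\[
\vb-\va(\vh)=\ell\,\ve_{[1,n]}+\bigl(\vb'-\va(\vh'),\ 0,\ \vb''-\va(\vh'')\bigr).
\]
Since $\Z^n=\Z\ve_{[1,n]}\oplus(\Z^{s-1}\times\{0\}\times\Z^{n-s})$, the claims follow from the description of $\II(\vh)$ in Lemma~\ref{lem:laminar}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR}
F.~Bergeron and L.-F. Pr\'eville-Ratelle, \emph{Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. \textbf{3} (2012), no.~3, 317--341.

\bibitem{BCPR}
M.~Bousquet-M\'elou, G.~Chapuy, and L.-F. Pr\'eville-Ratelle, \emph{The representation of the symmetric group on $m$-Tamari intervals}, Adv. Math. \textbf{247} (2013), 309--342; arXiv:1202.5925.

\bibitem{BFPR}
M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F. Pr\'eville-Ratelle, \emph{The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 31.

\bibitem{Cha06}
F.~Chapoton, \emph{Sur le nombre d'intervalles dans les treillis de Tamari}, S\'em. Lothar. Combin. \textbf{55} (2006), Art.~B55f.

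\bibitem{Cha17}
F.~Chapoton, \emph{A note on Tamari intervals}, arXiv:1711.05027 (2017).

\bibitem{CP}
G.~Ch\^atel and V.~Pons, \emph{Counting smaller elements in the Tamari and $m$-Tamari lattices}, J. Combin. Theory Ser. A \textbf{134} (2015), 58--97.

\bibitem{ST}
H.~Chau, S.~Daugherty, S.~Grate, M.~Haiman, J.~C. Mart\'inez Mori, and A.~Pun, \emph{The stable Tamari lattice}, arXiv:2610.39257 (2026).

\bibitem{HR}
F.~Hivert and V.~Reiner, \emph{A multivariate ``inv'' hook formula for forests}, arXiv:1107.3508 (2011).

\bibitem{KKW}
P.~Kaski, J.~Kohonen, and T.~Westerb\"ack, \emph{Fast M\"obius inversion in semimodular lattices and U-labelable posets}, arXiv:1603.03889 (2016).

\bibitem{Mathew}
K.~Mathew, \emph{The reversal symmetry of height in the stable Tamari lattice}, arXiv:2611.37811 (2026).

\bibitem{Muhle}
H.~M\"uhle, \emph{The topology of the $m$-Tamari lattices}, preprint (2012).

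\bibitem{Pons}
V.~Pons, \emph{The Rise-Contact involution on Tamari intervals}, Electron. J. Combin. \textbf{26} (2019), no.~2; arXiv:1802.08335.

\bibitem{Vui}
J.~Vuillemin, \emph{A unifying look at data structures}, Comm. ACM \textbf{23} (1980), no.~4, 229--239.

\end{thebibliography}

\end{document}
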